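\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sy}{\mathbb{S}^d}
\newcommand{\ep}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pu}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Homogenization by entire supersolutions]{Stochastic homogenization of fully nonlinear elliptic equations by entire supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of almost sure homogenization for fully nonlinear, uniformly elliptic equations with gradient dependence in stationary ergodic media. The effective operator is the critical right-hand side for the existence of a nonnegative supersolution in the whole space. We find such supersolutions by blowing up the oscillating solutions at their contact points. The proof uses no obstacle problem, approximate correctors, subadditive ergodic theorem or H\"older estimates, and the gradient requires no separate argument.
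\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof that the equation
\begin{equation}\label{e.pde}
F\Big(D^2u^\ep,Du^\ep,\frac x\ep,\omega\Big)=0\quad\mbox{in } U\subseteq\Rd
\end{equation}
homogenizes almost surely as $\ep\to0$, when $F$ is uniformly elliptic, stationary and ergodic.

For operators independent of the gradient, the theorem is due to Caffarelli, Souganidis and Wang~\cite{CSW}. Armstrong and Smart~\cite{AS1} shortened the argument and treated the general case. Both papers apply the subadditive ergodic theorem to the contact set of an obstacle problem, construct approximate correctors, show with the Krylov--Safonov estimates that these are flat, and insert them into the perturbed test function method. When $F$ depends on the gradient, the last step also calls for a gradient bound on the correctors. In~\cite{AS1} this is the role of an infimal convolution.

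We proceed in the opposite direction. Instead of building a corrector and comparing it with $u^\ep$, we look at the points where $u^\ep$ is touched from below by a slightly tilted test function. These points fill a set of definite measure, and each of them certifies a local property of the environment. The ordinary ergodic theorem converts this into a lower bound for a probability, which is exactly the effective inequality. Apart from the ergodic theorem, we quote only the stability of viscosity supersolutions and the well-posedness of the Dirichlet problem, which the statement already presupposes.

\subsection*{The assumptions}

The hypotheses are those of~\cite{AS1}. Let $d\ge1$ and let $(\Omega,\F,\P)$ be a probability space with a group $(\tau_y)_{y\in\Rd}$ of measure-preserving transformations. The group is ergodic: an event invariant under every $\tau_y$ has probability $0$ or $1$. We write $\Sy$ for the symmetric $d\times d$ matrices, with the operator norm. Given $0<\lambda\le\Lambda$, the Pucci operators are
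\[
\Pu^+(M):=\Lambda\tr(M_-)-\lambda\tr(M_+),\qquad \Pu^-(M):=-\Pu^+(-M),
\]
where $M_\pm\geq0$ are the positive and negative parts of $M$. Note that $\Pu^+$ is sublinear and $|\Pu^\pm(M)|\le d\Lambda|M|$.

The operator $F:\Sy\times\Rd\times\Rd\times\Omega\to\R$ is measurable in $\omega$ and satisfies the following, for all values of the arguments.
\begin{enumerate}
\item[(F1)] \emph{Stationarity}: $F(M,p,y,\tau_z\omega)=F(M,p,y+z,\omega)$.
\smallskip
\item[(F2)] \emph{Ellipticity}: for a constant $\gamma>0$,
\begin{multline*}
\qquad\Pu^-(M-N)-\gamma|p-q|\le F(M,p,y,\omega)-F(N,q,y,\omega)\\ \le\Pu^+(M-N)+\gamma|p-q|.
\end{multline*}
\item[(F3)] \emph{Boundedness and continuity}: for each $R>0$, the functions $F(M,p,\cdot,\omega)$ with $|M|,|p|\le R$ and $\omega\in\Omega$ are uniformly bounded and equicontinuous on $\Rd$. Moreover, for a modulus $\rho$ and some $\sigma>\frac12$,
\[
|F(M,p,y,\omega)-F(M,p,z,\omega)|\le\rho\big((1+|M|)|y-z|^\sigma\big).
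\]
\end{enumerate}
As in~\cite{AS1}, the last inequality is there to secure the comparison principle. Differential inequalities are meant in the viscosity sense~\cite{CIL}.

\subsection*{The main result}

For a bounded Lipschitz domain $U\subseteq\Rd$ and $g\in C(\partial U)$, let $u^\ep(\cdot,\omega)\in C(\overline U)$ denote the solution of~\eqref{e.pde} which equals $g$ on $\partial U$.

\begin{thm}\label{H}
Under (F1), (F2) and (F3), there are an event $\Omega_0$ with $\P[\Omega_0]=1$ and a function $\overline F:\Sy\times\Rd\to\R$ with
\begin{equation}\label{e.ell}
\Pu^-(M-N)-\gamma|p-q|\le\overline F(M,p)-\overline F(N,q)\le\Pu^+(M-N)+\gamma|p-q|
\end{equation}
for which the following holds. For every $\omega\in\Omega_0$, every bounded Lipschitz domain $U$ and every $g\in C(\partial U)$, the functions $u^\ep(\cdot,\omega)$ converge uniformly on $\overline U$, as $\ep\to0$, to the unique solution $u\in C(\overline U)$ of
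\begin{equation}\label{e.hom}
\overline F(D^2u,Du)=0\quad\mbox{in } U,\qquad u=g\quad\mbox{on }\partial U.
\end{equation}
\end{thm}

\subsection*{Literature review}

For linear equations, Papanicolaou and Varadhan~\cite{PV} constructed an invariant measure with the Alexandroff--Bakelman--Pucci (ABP) inequality and then applied the ergodic theorem. Periodic nonlinear equations were homogenized by Evans~\cite{E}; see also Caffarelli~\cite{C}. Besides the obstacle method of~\cite{CSW,AS1}, there is a second proof for random nonlinear equations without gradient dependence, due to Armstrong and Smart~\cite{AS2}. It is designed for error estimates and rests on another subadditive quantity, the measure of the set of slopes of the planes supporting a supersolution.

We borrow from these works. Our definition of $\overline F$ is a whole-space version of the threshold for positive density of the contact set in~\cite{CSW}. The reflection $F\mapsto F^\star$ is used as in~\cite{AS1}, and counting supporting planes is central to~\cite{AS2}. Descriptions of effective nonlinearities by global sub- or supersolutions are familiar from Hamilton--Jacobi theory~\cite{LS}. Lemmas~\ref{l.abp} and~\ref{l.finite} are classical in substance (see~\cite{CC,S}), and we include their short proofs. What appears to be new is the blow-up at contact points in Proposition~\ref{p.main}, together with the observation that a Liouville argument can then replace all estimates on correctors.

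We also avoid a delicate point in~\cite{AS1}. Infimal convolution displaces the point at which the equation is evaluated, and the resulting error must be small uniformly over domains of size $1/\ep$. We have not been able to verify this uniformity, and nothing like it is needed here.

\subsection*{Outline of the paper}

Section~\ref{s.ideas} describes the argument informally. In Section~\ref{s.eff} we define $\overline F$, prove~\eqref{e.ell} and compare $\overline F$ with its reflected counterpart. Theorem~\ref{H} is proved in Section~\ref{s.proof}.

\section{A brief overview of the main ideas}\label{s.ideas}

Let $A$ be the event that there is a function $w$ with
\begin{equation}\label{e.idea}
F(M+D^2w,p,y,\omega)\ge\alpha\quad\mbox{in }\Rd,\qquad w\ge0,\qquad w(0)=0.
\end{equation}
No growth condition is imposed on $w$. We take $\overline F(M,p)$ to be the supremum of the $\alpha$ for which $\P[A]>0$.

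Suppose that a quadratic polynomial $\phi$, with Hessian $M$ and gradient $p$ at the point of contact, touches the lower limit of the $u^\ep$ strictly from below. By the ABP argument, small tilts of $\phi$ touch $u^\ep$ from below on a set whose measure stays bounded away from zero as $\ep\to0$. Near a point $x_1$ of this set, magnify the gap between the two graphs by the scaling $\ep^{-2}(\,\cdot\,)(x_1+\ep y)$. The result nearly satisfies~\eqref{e.idea} on a large ball, in the environment $\tau_{x_1/\ep}\omega$ and with $\alpha$ close to $0$. By the ergodic theorem, this can happen for a positive proportion of the points $x_1$ only if $\P[A]>0$. Hence $\overline F(M,p)\ge0$.

The gradient enters the magnified equation as a term of size $\gamma\ep|Dw|$. This is a perturbation of the \emph{operator} which tends to zero locally uniformly. The stability of viscosity supersolutions disposes of it, and we never have to estimate $Dw$.

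The upper limit of the $u^\ep$ is treated symmetrically, with a threshold defined by nonpositive entire subsolutions. It remains to see that the two thresholds are correctly ordered. If they were not, the difference of a supersolution and a subsolution would be a nonnegative entire supersolution of a Pucci equation with a positive constant right-hand side. Such a function lies above $b(R^2-|y|^2)$ for some $b>0$ and every $R$, which is absurd.

\section{Entire supersolutions and the identification of $\overline F$}\label{s.eff}

\subsection*{Standard facts}

Only the law of $F$ matters, so we identify $\omega$ with the continuous function $F(\cdot,\cdot,\cdot,\omega)$ and replace $\P$ by its image. Then $\Omega$ is a separable metric space under locally uniform convergence, $\F$ is its Borel $\sigma$-algebra, and the translation action $(y,\omega)\mapsto\tau_y\omega$ is continuous and still ergodic.

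Supersolutions are lower semicontinuous and may take the value $+\infty$. Thus $G(D^2w,Dw,y)\ge0$ means that $G(D^2\phi(y),D\phi(y),y)\ge0$ whenever $\phi\in C^2$ and $w-\phi$ has a finite local minimum at $y$. We write $|E|$ for Lebesgue outer measure and $B_r:=B_r(0)$. We use three standard results.

\smallskip
\emph{Well-posedness} (\cite{CIL,IL} for comparison, \cite{CKLS} for existence). Let $G(M,p,x)$ satisfy (F2) and (F3), and let $V$ be a bounded Lipschitz domain. Suppose that $u_1$ and $-u_2$ are bounded and upper semicontinuous on $\overline V$, that $u_1$ is a subsolution and $u_2$ a supersolution of $G=0$ in $V$, and that $u_1\le u_2$ on $\partial V$. Then $u_1\le u_2$ in $V$. Moreover, $G=0$ has a solution in $C(\overline V)$ with any prescribed continuous boundary values.

\smallskip
\emph{Stability} (\cite{BP}, \cite[Section 6]{CIL}). Let continuous operators $G_j$ converge locally uniformly to $G$, and let $w_j\ge0$ be supersolutions of $G_j\ge0$. Then the relaxed lower limit $w(y):=\liminf_{j\to\infty,\,y'\to y}w_j(y')$ is a supersolution of $G\ge0$. Infinite values do not affect the proof: along a subsequence, a strict finite local minimum of $w-\phi$ is a limit of finite local minima of $w_j-\phi$.

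\smallskip
\emph{Wiener's ergodic theorem} \cite{Be}. For each $A\in\F$ and almost every $\omega$,
\begin{equation}\label{e.erg}
\lim_{R\to\infty}\frac{|\{y\in B_R:\tau_y\omega\in A\}|}{|B_R|}=\P[A].
\end{equation}

\subsection*{Contact sets}

The first lemma is the ABP estimate in the form we need. The barrier in its proof is a variant of those in~\cite[Lemma 3.3]{CC} and~\cite[Lemma 2.2]{AS2}.

\begin{lem}\label{l.abp}
Let $K>0$ and let $v:\overline B_2\to(-\infty,\infty]$ be lower semicontinuous, with
\[
\Pu^+(D^2v)+K|Dv|\ge-K\ \mbox{ in } B_2,\qquad \inf_{B_1}v<1,\qquad v\ge4\ \mbox{ on }\overline B_2\setminus B_1.
\]
Let $\Gamma$ be the set of points of $B_1$ which minimize $x\mapsto v(x)-q\cdot x$ over $\overline B_2$ for some slope $q\in\overline B_1$. Then $|\Gamma|\ge c(d,\lambda,\Lambda,K)>0$.
\end{lem}

\begin{proof}
If $|q|\le1$, then $v(x)-q\cdot x$ is less than $2$ somewhere in $B_1$ and at least $2$ outside $B_1$. So every such slope occurs, and $v$ is finite on $\Gamma$. It suffices to show that the slope is an $L$-Lipschitz function of the point of $\Gamma$, with $L=L(d,\lambda,\Lambda,K)$, since then $|B_1|\le L^d|\Gamma|$.

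Let $x_0,x_1\in\Gamma$ have slopes $q_0\ne q_1$. Write $q_1-q_0=me$ with $|e|=1$ and $0<m\le2$. Take any $s>|x_1-x_0|$; we must show that $m\le Ls$. Set $\theta:=(\lambda/(2d\Lambda))^{1/2}$. If $3s\ge\theta$, then $m\le6s/\theta$, so we assume that $3s<\theta$. The two supporting planes give, for $x\in\overline B_1$,
\[
\tilde v(x):=v(x_0+x)-v(x_0)-q_0\cdot x\ge\max\{0,\,m(x\cdot e-s)\}.
\]
Consider the function and the domain
\[
\psi(x):=\frac m{9s}\big((x\cdot e+s)^2-\theta^2|x|^2\big),\qquad V:=\{x:\theta|x|<x\cdot e+s<3s\}\subseteq B_1.
\]
At each point of $\partial V$, either $\psi=0$, or $x\cdot e=2s$ and $\psi\le ms$. Thus $\psi\le\tilde v$ on $\partial V$. Since $0\in V$ and $\psi(0)>0=\tilde v(0)$, the function $\tilde v-\psi$ has a finite local minimum in $V$. There $|D\psi|\le4m/3\le3$, so $|q_0+D\psi|\le4$, and the inequality for $v$ yields
\[
-5K\le\Pu^+(D^2\psi)\le\frac{2m}{9s}\big(-\lambda+d\Lambda\theta^2\big)=-\frac{\lambda m}{9s}.
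\]
Hence $m\le45Ks/\lambda$.
\end{proof}

The second lemma is a qualitative remnant of the weak Harnack inequality.

\begin{lem}\label{l.finite}
Let $K>0$ and let $w:\Rd\to[0,\infty]$ satisfy $\Pu^+(D^2w)\ge-K$ in $\Rd$. If $w$ is finite at one point, then it is finite almost everywhere.
\end{lem}

\begin{proof}
Let $Z:=\{w<\infty\}$ and $z\in Z$. We first check that $Z$ is dense. Suppose that it misses a ball $\overline B_r(x)$. Take $R>|z-x|$, $m:=d\Lambda/\lambda$ and $\psi(y):=t(|y-x|^{-m}-R^{-m})$, so that
\[
\Pu^+(D^2\psi)=-tm(\Lambda+\lambda)|y-x|^{-m-2}.
\]
For large $t$ we have $\psi(z)>w(z)$, and $\Pu^+(D^2\psi)<-K$ in the annulus $r<|y-x|<R$. As $\psi\le w$ on the boundary of the annulus, $w-\psi$ has a negative minimum inside it. This contradicts the inequality for $w$.

Now let $x\in Z$, $r>0$ and $t>w(x)+Kr^2$. Lemma~\ref{l.abp} applies to the function $v(y):=t^{-1}w(x+ry)+4|y|^2$, with the constant $1+8d\Lambda$. Since $v$ is finite on $\Gamma$, we get $|Z\cap B_r(x)|\ge cr^d$ with $c=c(d,\lambda,\Lambda)>0$. As $Z$ is dense, it therefore fills a fixed proportion of every ball. So the Borel set $\Rd\setminus Z$ has no density points, and is null.
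\end{proof}

\subsection*{The effective nonlinearity}

Let $(M,p,\alpha)\in\Sy\times\Rd\times\R$ and $k\in\{1,2,\ldots,\infty\}$, with the conventions $B_\infty=\Rd$ and $1/\infty=0$. We denote by $A_k(M,p,\alpha)$ the set of $\omega$ for which there is a lower semicontinuous $w:B_k\to[0,\infty]$ with
\begin{equation}\label{e.A}
F(M+D^2w,p,y,\omega)+\frac1k|Dw|\ge\alpha\quad\mbox{in } B_k,\qquad w(0)=0.
\end{equation}
We call $w$ a \emph{witness}. These sets shrink as $k$ or $\alpha$ increases.

\begin{lem}\label{l.closed}
For fixed $(M,p,\alpha)$, each $A_k$ is closed, hence measurable, and $A_\infty=\bigcap_{k<\infty}A_k$.
\end{lem}

\begin{proof}
Suppose that $\omega_j\in A_{k_j}$, $\omega_j\to\omega$ and $k_j\to k\le\infty$. The operators in~\eqref{e.A} converge locally uniformly, and the relaxed lower limit of the witnesses is nonnegative and vanishes at $0$. By stability, it is a witness for $\omega\in A_k$. The two claims are the cases $k_j=k$ and $(\omega_j,k_j)=(\omega,j)$.
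\end{proof}

\begin{definition}
The effective operator is
\[
\overline F(M,p):=\sup\big\{\alpha\in\R:\P[A_\infty(M,p,\alpha)]>0\big\}.
\]
\end{definition}

\begin{lem}\label{l.ell}
The function $\overline F$ is finite and satisfies~\eqref{e.ell}.
\end{lem}

\begin{proof}
If $\alpha\le\inf F(M,p,\cdot,\cdot)$, then $w\equiv0$ is a witness for every $\omega$. Conversely, every witness is touched from below at the origin by the zero function, which forces $\alpha\le F(M,p,0,\omega)$. So $\overline F$ is finite, by (F3). By (F2), a witness for $(N,q,\alpha)$ is also a witness for $(M,p,\alpha+\Pu^-(M-N)-\gamma|p-q|)$. This gives the first inequality in~\eqref{e.ell}, and exchanging $(M,p)$ with $(N,q)$ gives the second.
\end{proof}

To handle subsolutions, set $F^\star(M,p,y,\omega):=-F(-M,-p,y,\omega)$. This operator also satisfies (F1)--(F3), and $u$ is a subsolution for $F$ exactly when $-u$ is a supersolution for $F^\star$. We write $A_k^\star$ and $\overline{F^\star}$ for the corresponding events and effective operator. The next lemma is the Liouville argument of Section~\ref{s.ideas}.

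\begin{lem}\label{l.odd}
For every $(M,p)$, we have $\overline F(M,p)+\overline{F^\star}(-M,-p)\le0$.
\end{lem}

\begin{proof}
Otherwise there are $\alpha$ and $\beta$, with $b:=(\alpha+\beta)/(2d\Lambda)>0$, such that $A_\infty(M,p,\alpha)$ and $A^\star_\infty(-M,-p,\beta)$ both have positive probability. By~\eqref{e.erg}, the orbit of some $\omega$ meets both events. Translating the two witnesses, we obtain $w_1,w_2:\Rd\to[0,\infty]$, each finite somewhere, such that
\begin{equation}\label{e.two}
F(M+D^2w_1,p,y,\omega)\ge\alpha,\qquad F^\star(-M+D^2w_2,-p,y,\omega)\ge\beta\qquad\mbox{in }\Rd.
\end{equation}
By (F2) and (F3), Lemma~\ref{l.finite} applies to both functions. So there is a point $y_0$ at which both are finite.

Fix $R>0$. For large $t$, the paraboloid $t(2R^2-|y-y_0|^2)$ satisfies both inequalities in~\eqref{e.two}. Its minimum with $w_i$, which we call $\tilde w_i$, is thus bounded and nonnegative on $\overline B_R(y_0)$ and satisfies the same inequality as $w_i$. By (F2), the function $z(y):=b(R^2-|y-y_0|^2)-\tilde w_2(y)$ satisfies
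\[
F(M+D^2z,p,y,\omega)\le-\beta+2d\Lambda b=\alpha\quad\mbox{in } B_R(y_0).
\]
Since $z\le0\le\tilde w_1$ on $\partial B_R(y_0)$, comparison gives $z(y_0)\le\tilde w_1(y_0)$. Therefore $bR^2\le w_1(y_0)+w_2(y_0)$, which is false for large $R$.
\end{proof}

\section{The proof of homogenization}\label{s.proof}

Let $\Omega_0$ be an event of full probability on which~\eqref{e.erg} holds for the countably many events $A_k(M,p,\alpha)$ and $A_k^\star(M,p,\alpha)$ with $k<\infty$ and $M,p,\alpha$ rational. For a bounded family of functions $u^\ep$ on $\overline U$, we write
\[
u_*(x):=\liminf_{\ep\to0,\ x'\to x}u^\ep(x'),\qquad u^*(x):=\limsup_{\ep\to0,\ x'\to x}u^\ep(x').
\]
The following proposition is the heart of the proof.

\begin{prop}\label{p.main}
Let $\omega\in\Omega_0$ and let $U$ be bounded and open. If the functions $u^\ep\in C(\overline U)$ are uniformly bounded supersolutions of~\eqref{e.pde}, then $\overline F(D^2u_*,Du_*)\ge0$ in $U$.
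\end{prop}

\begin{proof}
Let $\phi\in C^2$ and suppose that $u_*-\phi$ has a strict local minimum, equal to $0$, at $x_0\in U$. Fix a rational $\alpha<0$ and set $\eta:=|\alpha|/(d\Lambda+2\gamma)$. Choose rational $M$ and $p$, and then $r>0$, so that $\overline B_{2r}(x_0)\subseteq U$ and
\[
|D^2\phi-M|\le\eta,\qquad|D\phi-p|\le\eta,\qquad u_*>\phi\qquad\mbox{in }\overline B_{2r}(x_0)\setminus\{x_0\}.
\]
It is enough to prove that $\P[A_\infty(M,p,\alpha)]>0$. Indeed, then $\overline F(M,p)\ge\alpha$, so~\eqref{e.ell} gives $\overline F(D^2\phi(x_0),D\phi(x_0))\ge2\alpha$, and we may let $\alpha\to0$.

\smallskip
\emph{Step 1. There are many contact points.} By lower semicontinuity, there is $0<h\le\eta r$ such that $u_*-\phi>4h$ on the compact set $\overline B_{2r}(x_0)\setminus B_r(x_0)$. Put
\[
v^\ep(x):=h^{-1}(u^\ep-\phi)(x_0+rx).
\]
By the definition of $u_*$, there is a sequence $\ep\to0$ along which $\inf_{B_1}v^\ep<1$ and $v^\ep\ge4$ on $\overline B_2\setminus B_1$. We restrict to this sequence. By (F2) and (F3), we have $\Pu^+(D^2v^\ep)+K|Dv^\ep|\ge-K$ in $B_2$, with $K$ independent of $\ep$.

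Lemma~\ref{l.abp} now provides $c>0$, independent of $\ep$, and sets $\Gamma_\ep\subseteq B_r(x_0)$ with $|\Gamma_\ep|\ge c$ and the following property. For each $x_1\in\Gamma_\ep$ there is an affine function $\ell$, with $|D\ell|\le h/r\le\eta$, such that $\psi:=\phi+\ell$ satisfies
\[
u^\ep\ge\psi\quad\mbox{in } B_{2r}(x_0),\qquad u^\ep(x_1)=\psi(x_1).
\]

\smallskip
\emph{Step 2. Each contact point supplies a witness.} For such $x_1$ and $\psi$, set
\[
w(y):=\ep^{-2}(u^\ep-\psi)(x_1+\ep y),\qquad y\in B_{r/\ep}.
\]
Then $w\ge0$ and $w(0)=0$. By (F1), with $\psi$ evaluated at $x_1+\ep y$,
\[
F\big(D^2\psi+D^2w,\,D\psi+\ep Dw,\,y,\,\tau_{x_1/\ep}\omega\big)\ge0\quad\mbox{in } B_{r/\ep}.
\]
Since $|D^2\psi-M|\le\eta$ and $|D\psi-p|\le2\eta$, condition (F2) gives
\[
F\big(M+D^2w,p,y,\tau_{x_1/\ep}\omega\big)+\gamma\ep|Dw|\ge-(d\Lambda+2\gamma)\eta=\alpha\quad\mbox{in } B_{r/\ep}.
\]
Consequently, for each $k<\infty$, as soon as $k\ep\le\min\{r,1/\gamma\}$ we have
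\begin{equation}\label{e.incl}
\tau_{x_1/\ep}\omega\in A_k(M,p,\alpha)\quad\mbox{for every } x_1\in\Gamma_\ep.
\end{equation}

\smallskip
\emph{Step 3. Counting.} Choose $R$ with $U\subseteq B_R$. By~\eqref{e.incl} and~\eqref{e.erg}, for each $k<\infty$,
\[
\P[A_k(M,p,\alpha)]=\lim_{\ep\to0}\frac{|\{x\in B_R:\tau_{x/\ep}\omega\in A_k(M,p,\alpha)\}|}{|B_R|}\ge\frac c{|B_R|}.
\]
The right side does not depend on $k$. By Lemma~\ref{l.closed}, $\P[A_\infty(M,p,\alpha)]\ge c/|B_R|>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{H}}]
The bounds~\eqref{e.ell} were proved in Lemma~\ref{l.ell}. In particular,~\eqref{e.hom} is well posed. Fix $\omega\in\Omega_0$, $U$ and $g$, and let $K_0:=\sup|F(0,0,\cdot,\cdot)|$. Let $v_1,v_2\in C(\overline U)$ be the solutions of
\[
\Pu^+(D^2v_1)+\gamma|Dv_1|+K_0=0,\qquad\Pu^-(D^2v_2)-\gamma|Dv_2|-K_0=0\qquad\mbox{in } U
\]
with boundary values $g$. By (F2), $v_1$ is a subsolution and $v_2$ a supersolution of~\eqref{e.pde}, so $v_1\le u^\ep\le v_2$. Hence the $u^\ep$ are uniformly bounded and $u_*=u^*=g$ on $\partial U$.

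Proposition~\ref{p.main} gives $\overline F(D^2u_*,Du_*)\ge0$ in $U$. Applied to $F^\star$ and $-u^\ep$, it shows that $-u^*$ is a supersolution for $\overline{F^\star}$. By Lemma~\ref{l.odd}, it follows that $\overline F(D^2u^*,Du^*)\le0$ in $U$. Comparison for $\overline F$ now yields $u^*\le u\le u_*$ on the compact set $\overline U$, which means that $u^\ep\to u$ uniformly there.
\end{proof}

\end{document}
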